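\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,lmodern}
\usepackage[margin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheoremstyle{TheoremStyle}{\topsep}{\topsep}{}{}{\scshape}{:}{.5em}{}
\theoremstyle{TheoremStyle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\hA}{\hat{\mathcal{A}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathbf{X}}

\title{A Short Proof of Subcriticality at High Temperatures\\ in Spin Lattice Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Drago, Pettinari and van de Ven proved that a quantum spin lattice system has a unique Kubo-Martin-Schwinger (KMS) state above a temperature which does not depend on the dimension of the single-site Hilbert spaces. We give a short proof, with a better constant. We apply the KMS condition to the unitary which exchanges one spin with a non-interacting copy, and we measure the difference of two KMS states in a norm which discounts each site by a factor $3$. Once the Dyson series has been used to construct the dynamics, uniqueness follows from a single inequality, and no decomposition of observables is needed. Applied to Duhamel functions, the same argument removes all assumptions on the single-site potential.
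\end{abstract}

\section{Introduction}
\label{Sec: introduction}

Equilibrium states of an infinite quantum system are singled out by the KMS condition \cite{BR}. Let $\tau$ be a strongly continuous one-parameter group of automorphisms of a unital $C^*$-algebra, and let $\beta>0$. A state $\omega$ is a \textbf{$(\beta,\tau)$-KMS state} if
\begin{align}\label{Eq: KMS}
	\omega(A\,\tau_{i\beta}(B))=\omega(BA)
\end{align}
for all entire analytic elements $A,B$.

We consider spin systems on a countable set $\Gamma$, with a finite dimensional Hilbert space $\mathcal{H}_x$ at each site. The dynamics $\tau^\Gamma$ is generated by \textbf{single-site potentials} $\Psi_x$ and by \textbf{multilocal potentials} $\bar{\Phi}_X$, where $X\Subset\Gamma$ and $|X|\geq2$, \textit{cf.} Section \ref{Subsec: setting}. The size of the latter is measured by
\begin{align*}
	\|\bar{\Phi}\|_{\lambda,\zeta}
	:=\sup_{x\in\Gamma}\sum_{X\ni x}
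	e^{\lambda(|X|-1)+\zeta\sum_{y\in X}\|\Psi_y\|}\,\|\bar{\Phi}_X\|\,,
	\qquad
	\|\bar{\Phi}\|_\lambda:=\|\bar{\Phi}\|_{\lambda,0}\,.
\end{align*}
The problem is to find an explicit range of $\beta$ which is \textbf{subcritical}, in the sense that there is exactly one KMS state.

The traditional approach, going back to Greenberg \cite{Greenberg}, uses equations of Kirkwood-Salzburg type, see \cite[Prop. 6.2.45, Thm. 6.2.46]{BR} and \cite{FU}. The resulting bounds deteriorate as $\dim\mathcal{H}_x$ grows. A bound uniform in the dimension was found in \cite{DPV1} for quantizations of smooth classical potentials. The general case was settled by Drago, Pettinari and van de Ven \cite[Thms. 1.1 and 1.3]{DPV}: the KMS state exists and is unique if, for some $\varepsilon>0$, either
\begin{align}
	\label{Eq: DPV general}
	\beta\|\bar{\Phi}\|_{\varepsilon+\log3,2\beta}&<\frac{\varepsilon}{6(1+e^\varepsilon)}\,,
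	\qquad\text{or}
	\\
	\label{Eq: DPV commuting}
	\beta\|\bar{\Phi}\|_{\varepsilon+\log3}&<\frac{\varepsilon}{6(1+e^\varepsilon)}
	\qquad\text{and}\qquad[\Psi_x,\bar{\Phi}_X]=0\quad\text{for all }x,X\,.
\end{align}
Their proof decomposes local observables, by inclusion-exclusion, into components whose single-site partial expectations vanish. It then averages the KMS condition over the single-site unitary group, decomposes each term of the resulting series again, and solves a linear equation in a Banach space of functionals on the components.

Our purpose is to give a proof which needs none of these constructions. To treat both cases at once, set $\Psi_X:=\sum_{x\in X}\Psi_x$ and
\begin{align}\label{Eq: J and K}
	J_X:=\max_{|s|\leq\beta}\|e^{-s\Psi_X}\bar{\Phi}_Xe^{s\Psi_X}\|\,,
	\qquad
	K_\varepsilon:=\sup_{x\in\Gamma}\sum_{X\ni x}(3e^\varepsilon)^{|X|-1}J_X\,.
\end{align}

\begin{theorem}\label{Thm: main}
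	Let $\beta>0$ and suppose that, for some $\varepsilon>0$,
	\begin{align}\label{Eq: main condition}
		\beta K_\varepsilon<\frac{\varepsilon}{2+3e^\varepsilon}\,.
	\end{align}
	Then the dynamics $\tau^\Gamma$ exists and has exactly one $(\beta,\tau^\Gamma)$-KMS state.
\end{theorem}

One always has $K_\varepsilon\leq\|\bar{\Phi}\|_{\varepsilon+\log3,2\beta}$, and $K_\varepsilon=\|\bar{\Phi}\|_{\varepsilon+\log3}$ in the commuting case. Hence each of \eqref{Eq: DPV general} and \eqref{Eq: DPV commuting} implies \eqref{Eq: main condition}, with more than a factor $2$ to spare. Theorem \ref{Thm: main} therefore contains both quantum theorems of \cite{DPV}.

The proof rests on two observations. First, let $F$ exchange the spin at $x$ with a non-interacting copy. The KMS condition for $F$ says that an observable $A$ and the observable $FAF$ have the same expectation, up to a small series. No dimension enters, because $\|F\|=1$. Second, $FAF$ involves one site of $\Gamma$ fewer than $A$. If observables on $n$ sites are given the weight $3^{-n}$, this gains a factor $1/3$, which suffices for a contraction.

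Several ingredients are borrowed. Removing one site at a time by the KMS condition is the strategy of \cite{BR,FU,DPV}, and the use of the single-site Gibbs state as a reference is taken from \cite{DPV}. Indeed, our exchange identity becomes their unitary average when the copy is traced out. The estimate of the Dyson series is Robinson's \cite{Robinson}, and its form in the interaction picture appears in \cite{DPV}. Exponential weights are standard for the classical Kirkwood-Salzburg equations \cite{Ruelle}, and exchanges between two copies of a system have been used to prove decay of correlations \cite{KGKRE,AHLW}. What we add is the combination of the weight with the exchange of one site, which makes the decomposition unnecessary.

With one further lemma, the argument gives a stronger statement.

\begin{theorem}\label{Thm: arbitrary field}
	Let $\beta>0$ satisfy $\beta\|\bar{\Phi}\|_{\log3}<\frac12\log\frac53$. Then, for every choice of $\Psi$, the dynamics $\tau^\Gamma$ exists and has exactly one $(\beta,\tau^\Gamma)$-KMS state.
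\end{theorem}

Here $\frac12\log\frac53\approx0.255$, whereas the constant in \eqref{Eq: DPV general}--\eqref{Eq: DPV commuting} is always below $0.047$. A threshold independent of the field was recently obtained by Wesle \cite[Lem. 3.1]{Wesle} for a nearest-neighbour spin-one model, by means of the Gibbs samplers of Rouz\'e and Stilck Fran\c{c}a \cite{RSF}. Theorem \ref{Thm: arbitrary field} gives an explicit threshold for general interactions, uniformly in the dimension.

The same bound holds for classical spins with potentials $\psi_x,\bar{\varphi}_X$, in the setting recalled in Section \ref{Subsec: classical}.

\begin{theorem}\label{Thm: classical}
	Assume that $\sup_x\sum_{X\ni x}\|\bar{\varphi}_X\|_{C^1}<\infty$, and let $\beta\geq0$ satisfy $\beta\|\bar{\varphi}\|_{\log3}<\frac12\log\frac53$. Then there is exactly one classical KMS state at inverse temperature $\beta$.
\end{theorem}

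This contains \cite[Thm. 1.2]{DPV}, where the constant is $\frac16\log2$. For classical Gibbs measures Dobrushin's criterion does better \cite{Simon}. We include the statement because it has the same proof and leads to the following extension of \cite[Cor. 1.4]{DPV}.

\begin{corollary}\label{Cor: common}
	Under the hypotheses of Theorem \ref{Thm: classical}, with $\beta>0$, the classical system and each of its spin-$j$ quantizations have exactly one KMS state.
\end{corollary}

Section \ref{Sec: quantum} contains the complete proof of Theorem \ref{Thm: main}. The extensions are proved in Section \ref{Sec: extensions}, and are not needed for that theorem.

\section{Uniqueness of quantum KMS states}
\label{Sec: quantum}

We fix the notation in Section \ref{Subsec: setting} and construct the dynamics in Section \ref{Subsec: dynamics}. The uniqueness argument is in Section \ref{Subsec: proof}.

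\subsection{The quasi-local algebra}
\label{Subsec: setting}

For $\Lambda\Subset\Gamma$ let $\A_\Lambda:=\mathcal{B}(\bigotimes_{x\in\Lambda}\mathcal{H}_x)$, with $\A_\varnothing=\mathbb{C}$, and let $\A_\Gamma$ be the norm closure of the union of these algebras. The potentials $\Psi_x\in\A_{\{x\}}$ and $\bar{\Phi}_X\in\A_X$ are self-adjoint, and $\bar{\Phi}_X:=0$ for $|X|<2$. For $z\in\mathbb{C}$ set
\begin{align*}
	H_\Lambda:=\Psi_\Lambda+\sum_{X\subseteq\Lambda}\bar{\Phi}_X\,,
	\qquad
	\tau^\Lambda_z(B):=e^{izH_\Lambda}Be^{-izH_\Lambda}\,.
\end{align*}
As in \cite{DPV}, the \textbf{dynamics} $\tau^\Gamma_t$, $t\in\mathbb{R}$, is the strong limit of $\tau^\Lambda_t$ as $\Lambda\uparrow\Gamma$. The single-site evolution of $B\in\A_S$ is $\tau^\Psi_z(B):=e^{iz\Psi_S}Be^{-iz\Psi_S}\in\A_S$. It is isometric for real $z$, so that $\|\tau^\Psi_z\bar{\Phi}_X\|\leq J_X$ whenever $|z|\leq\beta$.

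We use two textbook facts about KMS states.
\begin{itemize}
	\item[(K1)] If $\omega$ is $(\beta,\tau)$-KMS, then for all $A,B$ there is a function $f$, continuous on the strip $0\leq\operatorname{Im}z\leq\beta$ and holomorphic inside, with $f(t)=\omega(A\tau_t(B))$ and $f(t+i\beta)=\omega(\tau_t(B)A)$ for $t\in\mathbb{R}$ \cite[Prop. 5.3.7]{BR}.
	\item[(K2)] If a sequence of dynamics $\tau^n$ converges strongly to a dynamics $\tau$, then weak$^*$ limit points of $(\beta,\tau^n)$-KMS states are $(\beta,\tau)$-KMS \cite[Prop. 5.3.25]{BR}.
\end{itemize}

A \textbf{spectator} is an additional site which interacts with nothing. It consists of a full matrix algebra $\M$ and a self-adjoint $\Psi_*\in\M$, with Gibbs state $\eta:=\operatorname{tr}(e^{-\beta\Psi_*}\,\cdot\,)/\operatorname{tr}e^{-\beta\Psi_*}$. We write
\begin{align*}
	\hA_\Lambda:=\A_\Lambda\otimes\M\,,
	\qquad
	\hat{\phi}:=\phi\otimes\eta\quad\text{for }\phi\in\A_\Gamma^*\,.
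\end{align*}
The evolutions are extended to $\hA_\Gamma$ by adding $\Psi_*$ to $H_\Lambda$ and to $\Psi_S$, and keep their names. If $\omega$ is KMS then so is $\hat{\omega}$, because \eqref{Eq: KMS} factorizes on elementary tensors. The choice $\M=\mathbb{C}$ gives back the original system.

\subsection{The dynamics}
\label{Subsec: dynamics}

Fix a spectator, a non-empty $S\Subset\Gamma$ and $B\in\hA_S$. A \textbf{chain} is a sequence $\X=(X_1,\ldots,X_n)$, $n\geq1$, of finite subsets of $\Gamma$ such that each $X_k$ meets $S_{k-1}$, where $S_0:=S$ and $S_k:=S_{k-1}\cup X_k$. We put $S_\X:=S_n$ and define the entire function
\begin{align*}
	B_\X(z):=(iz)^n\int_{1\geq u_1\geq\cdots\geq u_n\geq0}
	\big[\tau^\Psi_{u_nz}\bar{\Phi}_{X_n},\cdots
	\big[\tau^\Psi_{u_1z}\bar{\Phi}_{X_1},\tau^\Psi_zB\big]\cdots\big]\,\mathrm{d}u
	\;\in\hA_{S_\X}\,.
\end{align*}
For $\Lambda\supseteq S$, the maps $\theta_z:=\tau^\Lambda_z\tau^\Psi_{-z}$ on $\hA_\Lambda$ satisfy $\partial_z\theta_z(C)=i\sum_{X\subseteq\Lambda}\theta_z([\tau^\Psi_z\bar{\Phi}_X,C])$. Integrating and iterating gives the Dyson series
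\begin{align}\label{Eq: Dyson}
	\tau^\Lambda_z(B)=\tau^\Psi_z(B)+\sum_{\X:\,S_\X\subseteq\Lambda}B_\X(z)\,.
\end{align}
Only chains occur, since observables with disjoint supports commute.

\begin{lemma}\label{Lem: Dyson}
	Assume that $q:=2\beta K_\varepsilon/\varepsilon<1$. Then
	\begin{align}\label{Eq: Dyson bound}
		\sum_\X3^{|S_\X\setminus S|}\max_{|z|\leq\beta}\|B_\X(z)\|
		\leq e^{\varepsilon|S|}\frac{q}{1-q}\,\max_{|z|\leq\beta}\|\tau^\Psi_zB\|\,.
	\end{align}
	The dynamics $\tau^\Gamma$ exists and has a $(\beta,\tau^\Gamma)$-KMS state. Every such state $\omega$ satisfies
	\begin{align}\label{Eq: expanded KMS}
		\hat{\omega}(BC)=\hat{\omega}\big(C\,\tau^\Psi_{i\beta}B\big)+\sum_\X\hat{\omega}\big(C\,B_\X(i\beta)\big)
		\qquad\text{for all }C\in\hA_\Gamma\,.
	\end{align}
\end{lemma}

\begin{proof}
	For a chain of length $n$ and $|z|\leq\beta$ we have $\|B_\X(z)\|\leq\frac{(2\beta)^n}{n!}\|\tau^\Psi_zB\|\prod_kJ_{X_k}$. Let $m:=\sum_k(|X_k|-1)$. Every $S_k$ has at most $|S|+m$ points, so
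	\begin{align*}
		\prod_{k=1}^n|S_{k-1}|\leq(|S|+m)^n\leq n!\,\varepsilon^{-n}e^{\varepsilon(|S|+m)}\,.
	\end{align*}
	Since also $|S_\X\setminus S|\leq m$, it follows that
	\begin{align*}
		3^{|S_\X\setminus S|}\,\frac{(2\beta)^n}{n!}\prod_{k=1}^nJ_{X_k}
		\leq e^{\varepsilon|S|}\Big(\frac{2\beta}{\varepsilon}\Big)^n
		\prod_{k=1}^n\frac{(3e^\varepsilon)^{|X_k|-1}J_{X_k}}{|S_{k-1}|}\,.
	\end{align*}
	Sum over $X_n$, then over $X_{n-1}$, and so on. As $X_k$ must contain one of the points of $S_{k-1}$, each sum contributes at most $K_\varepsilon$. The total is at most $e^{\varepsilon|S|}q^n$, which proves \eqref{Eq: Dyson bound}.

	Consequently \eqref{Eq: Dyson} converges as $\Lambda\uparrow\Gamma$, uniformly for $|z|\leq\beta$. For real $t$ the maps $\tau^\Lambda_t$ are isometric, so they converge strongly for $|t|\leq\beta$, and then for all $t$ because $\tau^\Lambda_t=(\tau^\Lambda_{t/k})^k$. The limit is a group of automorphisms, and it is strongly continuous by the uniform convergence near $t=0$. The Gibbs state of $H_\Lambda$, extended by the normalized trace outside $\Lambda$, is $(\beta,\tau^\Lambda)$-KMS. Weak$^*$ compactness and (K2) give a $(\beta,\tau^\Gamma)$-KMS state.

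	Finally, $g(z):=\hat{\omega}(C\tau^\Psi_zB)+\sum_\X\hat{\omega}(CB_\X(z))$ is continuous on the disc $|z|\leq\beta$ and holomorphic inside. On $[-\beta,\beta]$ it equals $\hat{\omega}(C\tau^\Gamma_t(B))$. By Schwarz reflection and the identity theorem, it agrees on the closed upper half-disc with the function $f$ which (K1) associates with $C,B$. The equality $f(i\beta)=g(i\beta)$ is \eqref{Eq: expanded KMS}.
\end{proof}

\subsection{Proof of Theorem \ref{Thm: main}}
\label{Subsec: proof}

Condition \eqref{Eq: main condition} says that $q<2/(2+3e^\varepsilon)$. Hence Lemma \ref{Lem: Dyson} applies and gives existence, and
\begin{align*}
	\kappa:=\frac13+e^\varepsilon\frac{q}{1-q}<1\,.
\end{align*}
Let $\phi:=\omega_1-\omega_2$ be the difference of two $(\beta,\tau^\Gamma)$-KMS states, and set
\begin{align*}
	D:=\sup_{\Lambda\Subset\Gamma}3^{-|\Lambda|}\,\big\|\phi|_{\A_\Lambda}\big\|\leq2\,.
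\end{align*}
For any spectator, $\operatorname{id}\otimes\eta$ is a contraction from $\hA_\Lambda$ to $\A_\Lambda$. Therefore
\begin{align}\label{Eq: D bound}
	|\hat{\phi}(C)|\leq3^{|\Lambda|}D\,\|C\|
	\qquad\text{for all }\Lambda\Subset\Gamma\,,\ C\in\hA_\Lambda\,.
\end{align}

Let $A\in\A_\Lambda$ with $\|A\|\leq1$. If $\Lambda=\varnothing$ then $\phi(A)=0$. Otherwise pick $x\in\Lambda$ and take as spectator a copy of the site $x$, that is, $\M=\mathcal{B}(\mathcal{H}_x)$ with $\Psi_*$ a copy of $\Psi_x$. Let $F\in\hA_{\{x\}}$ be the \textbf{flip}, $F(v\otimes w):=w\otimes v$. Then
\begin{align*}
	F=F^*=F^{-1}\,,
	\qquad
	\tau^\Psi_z(F)=F\,,
	\qquad
	FAF\in\hA_{\Lambda\setminus\{x\}}\,,
\end{align*}
where the second identity holds because $F$ commutes with $\Psi_x+\Psi_*$. Apply \eqref{Eq: expanded KMS} to $\omega_1$ and $\omega_2$, with $S=\{x\}$, $B=F$ and $C=AF$, and subtract:
\begin{align}\label{Eq: exchange}
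	\phi(A)=\hat{\phi}(FAF)-\sum_\X\hat{\phi}\big(AF\,F_\X(i\beta)\big)\,.
\end{align}
The observable $AFF_\X(i\beta)$ belongs to $\hA_{\Lambda\cup S_\X}$. Hence \eqref{Eq: D bound} and \eqref{Eq: Dyson bound} give
\begin{align*}
	|\phi(A)|
	\leq3^{|\Lambda|}D\Big(\frac13+\sum_\X3^{|S_\X\setminus\{x\}|}\|F_\X(i\beta)\|\Big)
	\leq3^{|\Lambda|}\kappa D\,.
\end{align*}
Taking the supremum over $A$ and $\Lambda$ yields $D\leq\kappa D$, so $D=0$. Thus $\omega_1$ and $\omega_2$ agree on all local observables, and $\omega_1=\omega_2$.\qed

\begin{remark}
	The decomposition in \cite{DPV} restricts attention to observables for which the term $\hat{\phi}(FAF)$ in \eqref{Eq: exchange} vanishes. That class is not closed under products, so every term of the series has to be decomposed again. With the weight $3^{-|\Lambda|}$ the term $\hat{\phi}(FAF)$ is already small, and we can work with all local observables.
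\end{remark}

\section{Extensions of Theorem \ref{Thm: main}}
\label{Sec: extensions}

In Section \ref{Subsec: arbitrary field} we repeat the argument of Section \ref{Subsec: proof} for imaginary-time correlation functions, which removes the dependence on $\Psi$. Sections \ref{Subsec: classical} and \ref{Subsec: common} deal with classical systems and their quantizations.

\subsection{Arbitrary single-site potentials}
\label{Subsec: arbitrary field}

Let $\omega$ be a $(\beta,\tau)$-KMS state on a unital $C^*$-algebra, and let $\delta$ be the generator of $\tau$. The \textbf{Duhamel functions} are the symmetric multilinear forms defined on entire elements by
\begin{align*}
	\langle A_1,\ldots,A_n\rangle_\omega
	:=\beta^{-n}\sum_{\pi}\int_{0\leq s_1\leq\cdots\leq s_n\leq\beta}
	\omega\big(\tau_{is_1}(A_{\pi(1)})\cdots\tau_{is_n}(A_{\pi(n)})\big)\,\mathrm{d}s\,,
\end{align*}
where $\pi$ runs over the permutations of $\{1,\ldots,n\}$. KMS states are $\tau$-invariant \cite[Prop. 5.3.3]{BR}, so $\langle A\rangle_\omega=\omega(A)$. The next lemma belongs to Araki's perturbation theory \cite{Araki68,Araki73}. We include a proof.

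\begin{lemma}\label{Lem: Duhamel}
	One has $|\langle A_1,\ldots,A_n\rangle_\omega|\leq\prod_k\|A_k\|$, so these forms extend by continuity to the whole algebra. If $F=F^*=F^{-1}$ lies in the domain of $\delta$ and $V:=iF\delta(F)$, then
	\begin{align}\label{Eq: Duhamel exchange}
		\langle FA_1F,\ldots,FA_nF\rangle_\omega
		=\sum_{k\geq0}\frac{\beta^k}{k!}
		\langle A_1,\ldots,A_n,\underbrace{V,\ldots,V}_{k}\rangle_\omega\,.
	\end{align}
\end{lemma}

\begin{proof}
	For entire $A_k$, the function $g(z):=\omega(\tau_{z_1}(A_1)\cdots\tau_{z_n}(A_n))$ is entire, and is bounded when $\operatorname{Im}z$ is bounded. By the three-lines theorem, $s\mapsto\sup_{t\in\mathbb{R}^n}|g(t+is)|$ is convex. Its maximum on the simplex $0\leq s_1\leq\cdots\leq s_n\leq\beta$ is thus attained at a vertex $(0,\ldots,0,\beta,\ldots,\beta)$. There $g$ has the form $\omega(B\tau_{i\beta}(C))=\omega(CB)$, where $CB$ is a product of real-time translates of the $A_k$. This proves the bound.

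	It follows that $Z(P):=1+\sum_{n\geq1}\frac{\beta^n}{n!}\langle P,\ldots,P\rangle_\omega$ is a continuous function of $P$. For entire $P$ we have $Z(P)=\omega(E_P(\beta))$, where $E_P$ is the unique solution of
	\begin{align*}
		E_P'(s)=E_P(s)\,\tau_{is}(P)\,,\qquad E_P(0)=1\,.
	\end{align*}
	Let $U$ and $U^{-1}$ be entire. Differentiation shows that $UE_P(s)\tau_{is}(U^{-1})$ solves the same problem with $UPU^{-1}+iU\delta(U^{-1})$ in place of $P$. Setting $s=\beta$ and using \eqref{Eq: KMS}, we find
	\begin{align}\label{Eq: invariance of Z}
		Z\big(UPU^{-1}+iU\delta(U^{-1})\big)=Z(P)\,.
	\end{align}
	The domain of $\delta$ is a Banach algebra in the graph norm. In this norm the entire elements $F_m:=\sqrt{m/\pi}\int e^{-mt^2}\tau_t(F)\,\mathrm{d}t$ converge to $F$. Hence the entire elements $U_m^{\pm1}:=e^{\pm i\pi(1-F_m)/2}$ converge in the graph norm to $e^{\pm i\pi(1-F)/2}=F$. By continuity and the density of entire elements, \eqref{Eq: invariance of Z} holds for $U=F$ and all $P$. Replacing $P$ by $FPF$ gives $Z(FPF)=Z(P+V)$. Now take $P=\sum_kz_kA_k$ and compare the coefficients of $z_1\cdots z_n$.
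\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm: arbitrary field}]
	For real $t$ we have $\|\tau^\Psi_t\bar{\Phi}_X\|=\|\bar{\Phi}_X\|$. Repeat the estimate in Lemma \ref{Lem: Dyson} with $\|\bar{\Phi}_X\|$ in place of $J_X$, with the weight $1$ in place of $3$, and with $\varepsilon=\log3$. The chains of length $n$ contribute at most $3^{|S|}\|B\|\,(2|t|\,\|\bar{\Phi}\|_{\log3}/\log3)^n$ to \eqref{Eq: Dyson}, which is summable for small $|t|$. As before, $\tau^\Gamma$ exists and has a KMS state. Differentiating the series at $t=0$ shows that $B\in\hA_S$ lies in the domain of the generator, with
	\begin{align}\label{Eq: generator}
		\delta(B)=i[\Psi_S+\Psi_*,B]+i\sum_{X\cap S\neq\varnothing}[\bar{\Phi}_X,B]\,.
	\end{align}

	Given two KMS states $\omega_1,\omega_2$ and a spectator, write $\Delta(\cdots):=\langle\cdots\rangle_{\hat{\omega}_1}-\langle\cdots\rangle_{\hat{\omega}_2}$. Let $D\leq2$ be the supremum of $3^{-|\Lambda|}|\Delta(A_1,\ldots,A_n)|$ over all spectators, all $\Lambda\Subset\Gamma$, all $n\geq1$ and all $A_1,\ldots,A_n$ in the unit ball of $\hA_\Lambda$.

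	Fix such data. If $\Lambda=\varnothing$ then $\Delta(A_1,\ldots,A_n)=0$, since both Duhamel functions are those of $\eta$. Otherwise pick $x\in\Lambda$ and enlarge the spectator to $\M\otimes\mathcal{B}(\mathcal{H}_x)$, adding to $\Psi_*$ a copy of $\Psi_x$ on the new factor. This does not change $\Delta(A_1,\ldots,A_n)$. Let $F$ be the flip between $x$ and the new factor. Then $FA_kF\in\hA_{\Lambda\setminus\{x\}}$ for all $k$, and by \eqref{Eq: generator}
	\begin{align*}
		V=iF\delta(F)=\sum_{X\ni x}V_X\,,
		\qquad
		V_X:=\bar{\Phi}_X-F\bar{\Phi}_XF\in\hA_X\,,
		\qquad
		\|V_X\|\leq2\|\bar{\Phi}_X\|\,.
	\end{align*}
	Isolate the term $k=0$ in \eqref{Eq: Duhamel exchange} and expand each $V$. Since $X\ni x$ adds at most $|X|-1$ sites to $\Lambda$, we obtain
	\begin{align}\label{Eq: second contraction}
		\frac{|\Delta(A_1,\ldots,A_n)|}{3^{|\Lambda|}}
		\leq\frac{D}{3}+D\sum_{k\geq1}\frac{\beta^k}{k!}\Big(\sum_{X\ni x}3^{|X|-1}\|V_X\|\Big)^k
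		\leq\Big(e^{2\beta\|\bar{\Phi}\|_{\log3}}-\frac23\Big)D\,.
	\end{align}
	The last factor in parentheses is smaller than $1$ by hypothesis, so $D=0$. The case $n=1$ gives $\omega_1=\omega_2$.
\end{proof}

\subsection{Uniqueness of classical KMS states}
\label{Subsec: classical}

The classical observables are the continuous functions on $(\mathbb{S}^2)^\Gamma$, and the smooth local ones carry the product Poisson bracket. The potentials $\varphi_X$ are smooth real functions of the spins in $X$. They are split into single-site terms $\psi_x$ and multilocal terms $\bar{\varphi}_X$, and $\|\bar{\varphi}\|_\lambda$ is defined with the supremum norm. A probability measure $\omega$ is a \textbf{classical KMS state} if
\begin{align}\label{Eq: classical KMS}
	\omega(\{a,b\})=\beta\sum_X\omega(b\,\{a,\varphi_X\})
\end{align}
for all smooth local $a,b$. The $C^1$ assumption of Theorem \ref{Thm: classical} makes $\sum_X\{a,\varphi_X\}$ converge uniformly.

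\begin{proof}[Proof of Theorem \ref{Thm: classical}]
	Finite-volume Gibbs measures satisfy the finite-volume form of \eqref{Eq: classical KMS}, by integration by parts. Their weak$^*$ limit points are therefore KMS states.

	Let $\omega$ be a KMS state, fix $x$, and set $w:=\sum_{X\ni x}\bar{\varphi}_X$ and $h:=\psi_x+w$. Let $a$ be a Cartesian coordinate of the spin at $x$, so that $\{a,\cdot\,\}$ generates the rotations of this spin about the corresponding axis. Apply \eqref{Eq: classical KMS} with $be^{\beta h_N}$ in place of $b$, where $h_N$ are finite partial sums of $h$. In the limit we get $\omega(e^{\beta h}\{a,b\})=0$. Thus $e^{\beta h}\omega$ is invariant under all rotations of the spin at $x$. It follows that $e^{\beta w}\omega$ is the product of a measure on the other spins with the probability measure $\eta\propto e^{-\beta\psi_x}\mathrm{d}\mu$ at $x$, where $\mu$ is the uniform measure.

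	Add a spectator spin with law $\eta$, and let $\sigma$ exchange it with the spin at $x$. Then $e^{\beta w}\hat{\omega}$ is $\sigma$-invariant, so every continuous $f$ satisfies
	\begin{align*}
		\hat{\omega}(f\circ\sigma)=\hat{\omega}(fe^{\beta v})\,,
		\qquad
		v:=\sum_{X\ni x}(\bar{\varphi}_X-\bar{\varphi}_X\circ\sigma)\,.
	\end{align*}
	For the difference $\phi$ of two KMS states define $D$ as in Section \ref{Subsec: proof}. Let $f$ depend on the spins in $\Lambda\ni x$, with $\|f\|\leq1$. Expanding $e^{\beta v}$ gives, exactly as in \eqref{Eq: second contraction},
	\begin{align*}
		3^{-|\Lambda|}|\phi(f)|\leq\Big(e^{2\beta\|\bar{\varphi}\|_{\log3}}-\frac23\Big)D\,.
	\end{align*}
	Since $\phi$ vanishes on constants, $D=0$.
\end{proof}

\subsection{A common subcritical region}
\label{Subsec: common}

\begin{proof}[Proof of Corollary \ref{Cor: common}]
	The spin-$j$ quantization used in \cite{DPV1,DPV} is a linear map $Q$ of norm one, which sends real functions of the spins in $X$ to self-adjoint elements of $\A_X$. The quantum potentials are $\Psi_x=Q(\psi_x)$ and $\bar{\Phi}_X=Q(\bar{\varphi}_X)$. Hence $\|\bar{\Phi}\|_{\log3}\leq\|\bar{\varphi}\|_{\log3}$ for every $j$, and Theorems \ref{Thm: arbitrary field} and \ref{Thm: classical} both apply.
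\end{proof}

\begin{thebibliography}{99}

\bibitem{AHLW}
Adhikari A., Henheik J., Lemm M., Wessel T.,
\textit{Uniform-in-temperature locality estimates for weakly interacting quantum systems},
arXiv:2508.15907 (2025).

\bibitem{Araki68}
Araki H.,
\textit{Multiple time analyticity of a quantum statistical state satisfying the KMS boundary condition},
Publ. Res. Inst. Math. Sci. Ser. A 4, 361-371 (1968).

\bibitem{Araki73}
Araki H.,
\textit{Relative Hamiltonian for faithful normal states of a von Neumann algebra},
Publ. Res. Inst. Math. Sci. 9, 165-209 (1973).

\bibitem{BR}
Bratteli O., Robinson D.W.,
\textit{Operator algebras and quantum statistical mechanics 2},
second edition, Springer (1997).

\bibitem{DPV1}
Drago N., Pettinari L., van de Ven C.J.F.,
\textit{Classical and quantum KMS states on spin lattice systems},
Commun. Math. Phys. 406, 163 (2025).

\bibitem{DPV}
Drago N., Pettinari L., van de Ven C.J.F.,
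\textit{Subcriticality at high temperatures in spin lattice systems},
arXiv:2511.12651 (2025).

\bibitem{FU}
Fr\"ohlich J., Ueltschi D.,
\textit{Some properties of correlations of quantum lattice systems in thermal equilibrium},
J. Math. Phys. 56, 053302 (2015).

\bibitem{Greenberg}
Greenberg W.,
\textit{Critical temperature bounds of quantum lattice gases},
Commun. Math. Phys. 13, 335-344 (1969).

\bibitem{KGKRE}
Kliesch M., Gogolin C., Kastoryano M.J., Riera A., Eisert J.,
\textit{Locality of temperature},
Phys. Rev. X 4, 031019 (2014).

\bibitem{Robinson}
Robinson D.W.,
\textit{Statistical mechanics of quantum spin systems. II},
Commun. Math. Phys. 7, 337-348 (1968).

\bibitem{RSF}
Rouz\'e C., Stilck Fran\c{c}a D.,
\textit{Rapid mixing of Gibbs samplers via quantum Dobrushin-Shlosman conditions},
arXiv:2610.03578 (2026).

\bibitem{Ruelle}
Ruelle D.,
\textit{Statistical mechanics: rigorous results},
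Benjamin (1969).

\bibitem{Simon}
Simon B.,
\textit{A remark on Dobrushin's uniqueness theorem},
Commun. Math. Phys. 68, 183-185 (1979).

\bibitem{Wesle}
Wesle M.,
\textit{A counterexample to the weak Gibbs and regularity conjectures},
arXiv:2611.06617 (2026).

\end{thebibliography}
\end{document}
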